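\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the Harmonic Algorithm for the $(h,k)$-server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $(h,k)$-server problem, an online algorithm with $k$ servers competes against an adversary with $h\le k$ servers. The Harmonic algorithm is the memoryless algorithm which moves a server with probability inversely proportional to its distance from the request. For $h=k$, its competitive ratio is at least $k(k+1)/2$ and, by a recent result of Huang, at most $2k^4$. We prove that on every metric space its ratio against an adaptive online adversary is at most $k^{1+o(1)}(k/(k-h+1))^3$. We also show that the ratio is $\Omega(k/\log k)$ on the line, even for $h=1$. Hence, for every fixed $\varepsilon>0$ and all $h\le(1-\varepsilon)k$, the competitive ratio of Harmonic is $k^{1\pm o(1)}$.

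The proof defines a potential implicitly, and deduces its feasibility from inequalities between electrical currents which are never computed.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse et al.\ \cite{MMS}, requests arrive one at a time at points of a metric space. An online algorithm must bring one of its $k$ servers to each request, and it pays the distance traveled. An \textit{adaptive online adversary} \cite{BBKTW} chooses each request knowing the past moves of the algorithm, and serves it at once with its own servers. The algorithm is $c$-\textit{competitive} if its expected cost is at most $c$ times that of the adversary, plus a constant depending on the initial positions.

In the $(h,k)$-server problem the adversary has only $h\le k$ servers. This model goes back to Sleator and Tarjan \cite{ST}, who showed that the ratio for paging drops from $k$ to a constant when $h\le(1-\varepsilon)k$. The same holds on trees of bounded depth \cite{BEJK}, but no deterministic algorithm has a constant ratio on general metric spaces \cite{BBCJ}. The work function algorithm is $2h$-competitive on every space \cite{Kou}, and $k$-competitive for $h=k$ \cite{CKZ}. Its decisions, however, depend on the entire request sequence.

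An algorithm is \textit{memoryless} if its decision depends only on the request and the present positions of its servers. The best known example is the Harmonic algorithm of Raghavan and Snir \cite{RS}, which serves an uncovered request by a server chosen with probability inversely proportional to its distance. They proved that its ratio is at least $k(k+1)/2$ for $h=k$. This is conjectured to be tight, and Bartal et al.\ \cite{BCNR} confirmed it for a restricted adversary. On \textit{resistive} spaces, a different memoryless algorithm is $k$-competitive \cite{CDRS}. On general spaces, the upper bound for Harmonic stood at $O(2^k\log k)$ \cite{Grove,BG} until Huang \cite{Huang} lowered it to $2k^4$. To our knowledge, no better exponent has been published even for $h=k/2$. We determine the exponent whenever $h$ is at most a constant fraction of $k$, less than one.

\begin{theorem}\label{thm_ub}
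Let $1\le h\le k$ and $k\geq2$. On every metric space, the competitive ratio of Harmonic with $k$ servers, against an adaptive online adversary with $h$ servers, is at most
\[k\cdot\left(\frac{k}{k-h+1}\right)^3\cdot\exp\left(O\left((\ln k)^{4/5}\right)\right).\]
\end{theorem}

\begin{theorem}\label{thm_lb}
On the line, the competitive ratio of Harmonic with $k$ servers is at least $k/H_k$, even against an oblivious adversary with one server. Here $H_k=\sum_{j=1}^k1/j$.
\end{theorem}

Thus, with one percent more servers than the adversary, a rule which keeps no history and takes $O(k)$ operations per request comes within a factor $k^{o(1)}$ of the above guarantee for the work function algorithm. For large $k$, a surplus of $k^{\varepsilon}$ servers suffices to improve on $2k^4$, and a surplus of $k^{2/3+\varepsilon}$ brings the ratio below $k(k+1)/2$. Theorem \ref{thm_ub} gives no improvement for $h=k$, and we do not resolve the conjecture for that case.

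Our proof has some resemblance to the analysis by Chiplunkar and Vishwanathan \cite{CV} of memoryless algorithms for weighted servers on uniform spaces. They define the potential as the solution of a linear system, and view its differences as currents. Without solving the system, they prove that the currents are monotone, which gives feasibility, and bounded, which gives the ratio. Our potential is also implicit: it is the value of an optimization problem over several coupled electrical networks. Where they pass inequalities through the Gauss-Seidel iteration, we pass them through a single averaged step of Harmonic.

The closest earlier work is that of Huang \cite{Huang}. He assigns the algorithm's servers to those of the adversary, and measures the imbalance by an electrical energy with a linear correction. We borrow the assignments in Lemma \ref{lem_reduction} and the corrected energy in Lemma \ref{lem_last}. Lemma \ref{lem_hardy} bounds a weighted form of the sum of currents which he estimates. The obstacle to a better ratio is that the energy is quadratic: when many servers gather at one point, a unit move of the adversary can raise it by about $k^2$. We overcome this by letting the network grow stronger where the servers gather.

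\section{Preliminaries and Techniques}

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. We assume that $k$ exceeds a suitable absolute constant, since \cite{Grove} covers the remaining values. We also assume $h\ge k/2$, since an adversary may leave servers idle.

\subsection{Potential functions}

As usual, we may assume that the adversary moves only when it does not cover the request, and then moves one server there. We may also start its servers at distinct points, added to the space if necessary; this affects only the additive constant. Its servers then always occupy distinct points. We call them \textit{sites}, identify them with $[h]$, and let $d$ be the current metric on $[h]$. A $\delta$-\textit{move} replaces $d$ by a metric which differs from it only in the distances from one site, each by at most $\delta$.

A \textit{measure} is a vector $m\in\mathbb{R}_{\ge0}^h$, and $|m|$ is the sum of its entries. A \textit{load} is an integer measure. Let $\mathbf{1}_v$ be the unit vector at $v$, and let $e_{ar}=\mathbf{1}_r-\mathbf{1}_a$. All potentials depend on $d$, which we omit from the notation.

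\begin{definition}\label{def_potential}
A $B$-\textit{potential for} $M$ is a function $V(n)\ge0$ of the loads with $|n|=M$, with the following properties.
\begin{enumerate}[(V1)]
\item A $\delta$-move increases $V$ by at most $B\delta$.
\item For every $n$ and every site $r$, there are numbers $\Delta_a$, for $a\ne r$ with $n(a)>0$, such that
\[V(n+e_{ar})-V(n)\le\Delta_a\,d(a,r),\qquad|\Delta_a|\le\frac{B}{\min\{n(a),k\}},\]
and $\sum_an(a)\Delta_a$ is at most $-1$ if $n(r)=0$, and at most $B$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_reduction}
If there is a $B$-potential $V$ for $k$, then Harmonic is $k(B+(B+1)H_k)$-competitive.
\end{lemma}

\begin{proof}
Assign each of the algorithm's servers to a site, arbitrarily at first. When a server moves, reassign it to the site at the request. Let $n(a)$ be the number of servers assigned to $a$, and let $q_s$ be the distance from server $s$ to its site. For each site, take the maximum of $\sum_jq_{s_j}/j$ over all orderings $s_1,s_2,\ldots$ of its servers. Let $\Theta$ be the sum of these maxima, and put $\Phi=V(n)+(B+1)\Theta$. When the adversary moves a distance $\delta$, $\Phi$ grows by at most $(B+(B+1)H_k)\delta$.

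Suppose the site $r$ is requested and the algorithm does not cover it. Let $D_s>0$ be the distance from $s$ to the request. If a server $s$ assigned to $a$ moves, then $\Theta$ drops by at least $q_s/n(a)$, because $s$ could have been placed last in the ordering. If $a\ne r$, then $|d(a,r)-D_s|\le q_s$, so the change in $\Phi$, divided by $D_s$, is at most
\[\Delta_a+\frac{|\Delta_a|q_s}{D_s}-\frac{(B+1)q_s}{n(a)D_s}\le\Delta_a.\]
If $a=r$, then $q_s=D_s$, and this quotient is at most $-(B+1)/n(r)$. By (V2), the $k$ quotients sum to at most $-1$. Hence the expected decrease in $k\Phi$ is at least $k/\sum_s(1/D_s)$, which is the expected cost of Harmonic. Summing over the requests proves the lemma.
\end{proof}

\subsection{Spare Servers}

We build a potential for few servers from a potential for many. Imagine spare servers which complete $n$ to a larger load $n'$, as in the nested configurations of stack algorithms \cite{Mattson}. If there is a spare at the request, the server which moves trades places with it, and $n'$ stays fixed. Otherwise $n'$ itself runs Harmonic, and its own potential pays for the disturbance.

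\begin{definition}\label{def_link}
Let $M\le M'$. A $(B,P)$-\textit{link from $M$ to $M'$} is a function $W(n,n')\ge0$ of the loads $n\le n'$ with $|n|=M$ and $|n'|=M'$, with the following properties for all $n$, $n'$ and $r$.
\begin{enumerate}[(L1)]
\item A $\delta$-move increases $W$ by at most $B\delta$.
\item If $n'(r)>n(r)$, then $W(\cdot,n')$ satisfies (V2) for this $n$ and $r$.
\item If $n'(r)=n(r)$, then there are numbers $\Delta_a,\Delta'_a$, for $a\ne r$, such that
\begin{align*}
W(n+e_{ar},n'+e_{ar})-W(n,n')&\le\Delta_a\,d(a,r)\ \text{ and }\ |\Delta_a|\le B/n(a)&&\text{if }n(a)>0,\\
W(n,n'+e_{ar})-W(n,n')&\le\Delta'_a\,d(a,r)&&\text{if }n'(a)>n(a),
\end{align*}
and $\sum_a\left[n(a)\Delta_a+(n'(a)-n(a))\Delta'_a\right]\le P-1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_compose}
Let $W$ be a $(B,P)$-link from $M$ to $M'$, and let $V'$ be a $B'$-potential for $M'$. Then $V(n)=\min_{n'\ge n}\left[W(n,n')+PV'(n')\right]$ is a $(B+P+PB')$-potential for $M$.
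\end{lemma}

\begin{proof}
Fix a minimizing $n'$. Keeping $n'$ unchanged proves (V1), and also (V2) when $n'(r)>n(r)$. Suppose $n'(r)=n(r)$, and let $\Delta''_a$ be the numbers given by (V2) for $V'$ at $n'$. For $V$ we use $\Delta_a+P\Delta''_a$, which satisfies the two bounds for each $a$. Since $n'$ is a minimizer, $\Delta'_a+P\Delta''_a\ge0$ whenever $n'(a)>n(a)$. Therefore
\[\sum_an(a)(\Delta_a+P\Delta''_a)\le P-1+P\sum_an'(a)\Delta''_a,\]
which is at most $-1$ if $n(r)=0$, and at most $P+PB'$ otherwise.
\end{proof}

Along a sequence of links only the factors $P$ multiply. So we need links in which $P$ is much smaller than $M'/M$.

\subsection{Networks and their Currents}

For a measure $m$, let $m(v,s)$ be the mass of the closed ball of radius $s$ around $v$, and let $m[v,w]=m(v,d(v,w))$. Sorting the sites by their distance from $v$ shows that for every non-increasing $F\ge0$,
\begin{equation}\label{eqn_sum}
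\sum_{w\ne v}m(w)\,F(m[v,w])\le\int_{m(v)}^{|m|}F(u)\,du.
\end{equation}
In particular, the terms $m(w)/m[v,w]$ with $m[v,w]\ge\theta$ sum to $O(1+\ln(|m|/\theta))$, for $0<\theta\le|m|$.

For a function $f$ on the sites, let $\nabla_vf(w)=(f(w)-f(v))/d(v,w)$ for $w\ne v$, and $\nabla_vf(v)=0$. This is the current from $w$ to $v$ through a resistance $d(v,w)$.

A nonzero measure $m$ defines a network with conductances $m(v)m(w)/d(v,w)$. Let $b$ be a vector with sum zero, which vanishes wherever $m$ does. Its \textit{energy} is
\[\En(b;m)=\max_f\left[\ip{b}{f}-\frac12\sum_{v<w}m(v)m(w)\frac{(f(v)-f(w))^2}{d(v,w)}\right].\]
The maximizers are the solutions of the linear system
\begin{equation}\label{eqn_kirchhoff}
b(v)=-m(v)\ip{m}{\nabla_vf}\quad\text{for all }v.
\end{equation}
Where $m(v)=0$, we choose $f(v)$ so that $\ip{m}{\nabla_vf}=0$. We call this $f$ the \textit{voltage} of $b$; it is unique up to a constant. The energy is a quadratic form in $b$, and
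\begin{equation}\label{eqn_expand}
\En(b+\xi;m)=\En(b;m)+\ip{\xi}{f}+\En(\xi;m).
\end{equation}

\begin{lemma}\label{lem_hardy}
Let $f$ be the voltage of $b$. Then $\ip{b}{\nabla_rf}\ge-\frac12\ip{m}{\nabla_rf}^2$ for every $r$. Consequently, if $\nu=\theta m+b$, $m(r)>0$ and $u=\nu(r)/m(r)$, then $\ip{\nu}{\nabla_rf}\ge(\theta^2-u^2)/2$.
\end{lemma}

\begin{proof}
Put $t=\nabla_rf$ and $d_v=d(v,r)$. By (\ref{eqn_kirchhoff}),
\[\ip{b}{t}=\sum_{v<w}m(v)m(w)\frac{(d_vt_v-d_wt_w)(t_v-t_w)}{d(v,w)}.\]
Adding $t_vt_w$ to the fraction gives $\left[d_vt_v^2+d_wt_w^2-(d_v+d_w-d(v,w))t_vt_w\right]/d(v,w)$. This is non-negative, since $0\le d_v+d_w-d(v,w)\le2\min\{d_v,d_w\}$. Hence $\ip{b}{t}\ge-\sum_{v<w}m(v)m(w)t_vt_w\ge-\frac12\ip{m}{t}^2$. For the second claim, (\ref{eqn_kirchhoff}) gives $\ip{m}{t}=\theta-u$, and so $\ip{\nu}{t}\ge\theta(\theta-u)-\frac12(\theta-u)^2$.
\end{proof}

For $0<\tau\le\min_{v\ne r}d(v,r)$, let $Q_{r,\tau}$ be the linear map which moves a fraction $\tau/d(v,r)$ of the entry at each $v\ne r$ to $r$. This is an averaged step of Harmonic. Note that $\ip{Q_{r,\tau}\nu-\nu}{f}=-\tau\ip{\nu}{\nabla_rf}$. The next lemma is a gradient estimate in the style of Bakry and \'Emery \cite{BE}.

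\begin{lemma}[Contraction]\label{lem_contract}
$\En(Q_{r,\tau}b;Q_{r,\tau}m)\le\En(b;m)$.
\end{lemma}

To compare currents at different sites, we use the following construction. Let $U$ be a nonzero measure, let $\pi=U/|U|$, and let $\Gamma\ge4$. Define
\[D(v)=\sum_w\pi(w)d(v,w),\qquad x=\sum_v\pi(v)D(v),\qquad\varphi(v)=D(v)+\frac x4\ln^+\frac{\Gamma x}{D(v)},\qquad\omega(v)=\frac{x}{D(v)},\]
where $\ln^+=\max\{\ln,0\}$. If $D(v)=0$, which happens only when $U$ is concentrated at $v$, put $\varphi(v)=0$ and $\omega(v)=1$. Let $U^\circ=\{v: D(v)\le2x\}$. Then $\pi(U^\circ)\ge1/2$, and $\omega\ge1/2$ on $U^\circ$.

The triangle inequality gives $x\le2D(v)$ and $|D(v)-D(w)|\le d(v,w)\le D(v)+D(w)$. On the cone $0\le x\le2D$, the expression for $\varphi$ is homogeneous in $(D,x)$. Its derivative in $D$ lies in $[1/2,1]$, and its derivative in $x$ is non-negative and $O(\ln\Gamma)$. Hence
\begin{equation}\label{eqn_phi}
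|\varphi(v)-\varphi(w)|\le d(v,w)\le\varphi(v)+\varphi(w),\qquad D\le\varphi\lesssim D\ln\Gamma.
\end{equation}
One may think of $\varphi$ as the distance to an imaginary center of $U$. The logarithmic term is there to ensure part (b) of the next lemma.

\begin{lemma}[Monotonicity of currents]\label{lem_monotone}
Suppose $f(v)-f(w)\le\varphi(v)+\varphi(w)$ for all $v,w$, with equality for $(v,w)=(z,r)$, where $z\ne r$. Let $\psi=\nabla_rf-\nabla_zf$. Then for every site $w$,
\begin{enumerate}[(a)]
\item $\psi(w)\ge0$ and $\nabla_rf(w)\ge-1$;
\item $\psi(w)\ge\omega(w)/8$, provided that $D(w)\le\Gamma x$ or $D(z)+D(r)\le\Gamma x/3$;
\item $\nabla_af(w)\le\nabla_rf(w)+4\varphi(a)/D(w)$, provided that $a\in U^\circ$ and $D(w)>4x$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Boundedness of currents]\label{lem_bounded}
Suppose $-m\le b\le m$, and let $f$ be the voltage of $b$. Let $a$ and $r$ be sites within distance $s$ of a site $i$, with $m(i,s)>0$.
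\begin{enumerate}[(a)]
\item $|f(a)-f(r)|\lesssim s/m(i,s)$.
\item A $\delta$-move changes $\En(b;m)$ by $O(\delta)$.
\item Let $b'=b+\lambda e_{ar}$ and $m'=m+\alpha e_{ar}$, where $\alpha\ge0$, $m'(a)>0$ and $-m'\le b'\le m'$. Then
\[\En(b';m')-\En(b;m)\lesssim\left(|\lambda|+\alpha+\alpha\ln\frac{|m|}{m'(a)}\right)\frac{s}{m(i,s)}.\]
\end{enumerate}
\end{lemma}

Lemmas \ref{lem_contract}, \ref{lem_monotone} and \ref{lem_bounded} are proved in the Appendix. By Lemma \ref{lem_bounded}(a), when $|m|$ is fixed and $-m\le b\le m$, the maximum defining $\En$ may be taken over a fixed compact set. So $\En$ is continuous on such pairs $(b,m)$.

\section{Proof of the Upper Bound}

\subsection{Defining the Potentials}

Let
\[L=\ln k,\qquad\ell=\ln L,\qquad\gamma=L^{-1/4},\qquad\eta=\gamma/\ell^2,\qquad\Gamma=L^7.\]
For an integer $R$ with $2\le R\le k$, put
\[N=\lceil2\ln(3R)/\eta\rceil,\qquad Z=Z_R=2^Nk^\gamma.\]
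Then $3R<2^N\le Z$, $N\le L^2$ and $\ln Z\lesssim L^2$. Moreover, $Z\ge\exp(L^{3/4})$ exceeds any fixed power of $L$. Fix an integer $K\ge Z^8$, a load $n$ and a measure $Y$ such that
\begin{equation}\label{eqn_Y}
|n|=Kh,\qquad|Y|=h,\qquad Y\ge1/2,\qquad n\le2RK\,Y.
\end{equation}

For a nonzero measure $U\le Y$, let $\varphi_U$ be the function $\varphi$ defined above, and let $\sigma_U=2^N(1+|U|)^\gamma/|U|$. For $v\ne w$, define
\[\rho(v,w)=\min_{0\ne U\le Y}\sigma_U\left(\varphi_U(v)+\varphi_U(w)\right).\]
The minimum is attained, because the expression tends to infinity as $|U|\to0$. Further, $\rho$ satisfies the triangle inequality. Indeed, let $U$ attain $\rho(u,v)$, let $U'$ attain $\rho(v,w)$, and assume by symmetry that $\sigma_U\le\sigma_{U'}$. By (\ref{eqn_phi}), $\rho(u,w)\le\rho(u,v)+\sigma_Ud(v,w)\le\rho(u,v)+\rho(v,w)$. Taking $U$ to be the restriction of $Y$ to a ball, we see that if $v$ and $w$ are within distance $s$ of $i$, then
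\begin{equation}\label{eqn_rho}
\rho(v,w)\lesssim\ell\,2^Ns\,Y(i,s)^{\gamma-1}\le\frac{\ell Zs}{Y(i,s)}.
\end{equation}

A \textit{chain} is a sequence of measures $X=m_0,m_1,\ldots,m_N=Y$, each of mass $h$, with $m_j\le2m_{j+1}$ for all $j$. A \textit{flow} is a function $J\ge0$ on ordered pairs of distinct sites, and $\dv J(v)=\sum_w(J(v,w)-J(w,v))$. Define $\Psi(n,Y)$ to be the minimum, over all chains and flows, of
\begin{equation}\label{eqn_Psi}
\sum_{j=0}^{N-1}\En(m_j-m_{j+1};m_{j+1})+\sum_{v,w}J(v,w)\rho(v,w)+Z^4\En(b;Y),\quad\text{where }b=\frac nK-X-\dv J.
\end{equation}
The minimum exists by compactness.

The first term carries $X$ to $Y$ in steps of bounded ratio, so that no network is overloaded. It resembles the dynamic formulations of transport distances in \cite{BB,Maas}, and it behaves well under averaged steps. The other two terms smooth it, so that a real step of Harmonic does almost as well as an averaged one. The second term bounds the first derivatives in $n$, and the third bounds the second derivatives.

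Fix a minimizer. Call $z$ a \textit{sender} and $a$ a \textit{receiver} if $J(z,a)>0$. By the triangle inequality for $\rho$, we may assume that no site is both. Let $p$ be $Z^4$ times the voltage of $b$ in the network $Y$, and define the \textit{gain} at $v$ to be
\[g(v)=\ip{X}{\nabla_vp}.\]
Call $v$ \textit{light} if $X(v)\le2^{-N}Y(v)$.

\subsection{Proving Feasibility}

We have no formula for the minimizer. Everything we need follows from the fact that perturbing it cannot reduce (\ref{eqn_Psi}). We first perturb the flow.

\begin{lemma}\label{lem_flow}
\begin{enumerate}[(a)]
\item $p(v)-p(w)\le\rho(v,w)$ for all $v\ne w$. If $J(z,a)>0$, then $p(z)-p(a)=\rho(z,a)$ and $\nabla_ap\ge\nabla_zp$.
\item $|\nabla_vp(w)|\lesssim\ell Z/Y[v,w]$ and $|b(v)|\le Y(v)/(4Z^2)$ for all $v,w$.
\item $\ip{n}{\nabla_rp}/K\ge g(r)-1/Z$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eqn_expand}), the derivative of (\ref{eqn_Psi}) in $J(v,w)$ is $\rho(v,w)-p(v)+p(w)$. It is non-negative, and it is zero if $J(v,w)>0$. If $J(z,a)>0$ and $U$ attains $\rho(z,a)$, then Lemma \ref{lem_monotone}(a) applies to $p/\sigma_U$. This proves (a).

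The first bound in (b) follows from (a) and (\ref{eqn_rho}). By (\ref{eqn_sum}), it gives $|\ip{Y}{\nabla_vp}|\lesssim\ell LZ$. Now (\ref{eqn_kirchhoff}) gives the second bound.

For (c), write $n/K=X+\dv J+b$. By (a),
\[\ip{\dv J}{\nabla_rp}=\sum_{z,a}J(z,a)\left(\nabla_ap(r)-\nabla_zp(r)\right)\ge0.\]
By Lemma \ref{lem_hardy}, $\ip{b}{\nabla_rp}\ge-\ip{Y}{\nabla_rp}^2/(2Z^4)\ge-1/Z$.
\end{proof}

From (b) and the definition of $b$, we get
\begin{align}
X(v)&\le n(v)/K+Y(v)/Z^2\le3R\,Y(v)&&\text{if $v$ is not a receiver,}\label{eqn_sender}\\
\textstyle\sum_zJ(z,a)&\le X(a)+Y(a)/Z^2&&\text{for every }a.\label{eqn_receiver}
\end{align}
Next we perturb the chain. If this changes $X$ by $\xi$, then the last term of (\ref{eqn_Psi}) changes by $-\ip{\xi}{p}$, to first order.

\begin{lemma}\label{lem_chain}
\begin{enumerate}[(a)]
\item $g(v)\ge-\eta$ for every $v$, and $g(v)\ge3/8$ if $v$ is light.
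\item Suppose $z$ is not a receiver, $X(a)\ge Y(a)/Z^2$, and both sites are within distance $s$ of $i$. Then $p(z)-p(a)\lesssim L^4s/X(i,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $X(v)<2^NY(v)$. Then there is a $j$ with $m_{j+1}(v)>0$ and
\[u:=\frac{m_j(v)}{m_{j+1}(v)}\le\left(\frac{X(v)}{Y(v)}\right)^{1/N}<2.\]
(If $X(v)=0$, take the last $j$ with $m_j(v)=0$.) Apply $Q_{v,\tau}$ to $m_0,\ldots,m_j$. For small $\tau$ the result is a chain. By Lemma \ref{lem_contract}, the energies with index less than $j$ do not increase. By (\ref{eqn_expand}) and Lemma \ref{lem_hardy}, the energy with index $j$ drops by at least $\tau(1-u^2)/2$, to first order. The last term of (\ref{eqn_Psi}) grows by $\tau g(v)$, to first order. Hence $g(v)\ge(1-u^2)/2$.

If $v$ is light, then $u\le1/2$, and $g(v)\ge3/8$. If $v$ is not a receiver, then $u^2\le e^{\eta}$ by (\ref{eqn_sender}), and $g(v)\ge-\eta$. If $v$ receives from $z$, then $g(v)\ge g(z)\ge-\eta$ by Lemma \ref{lem_flow}(a).

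(b) Assume $z\ne a$. By (\ref{eqn_sender}), there is a first index $j^*$ with $m_{j^*}(z)<2m_{j^*+1}(z)$. Add $\tau2^{-j}e_{az}$ to $m_j$, for each $j\le j^*$. Since $m_j\ge2^{-j}X$, the result is a chain for small $\tau>0$. Apply Lemma \ref{lem_bounded}(c) to each energy. The logarithm is $O(L^2)$, so each energy grows by $O(\tau L^2s/X(i,s))$. There are $N\le L^2$ of them. The last term of (\ref{eqn_Psi}) drops by $\tau(p(z)-p(a))$, to first order, and the claim follows.
\end{proof}

A site with $n(r)=0$ need not be light, because the flow may deliver a large mass to it. The next lemma deals with this case, and it is the main step of the proof. It shows that such a site inherits gain from the light sites around it.

\begin{lemma}[Feasibility]\label{lem_feasible}
If $n(r)=0$, then $g(r)\ge\eta$.
\end{lemma}

\begin{proof}
Suppose $g(r)<\eta$. By Lemma \ref{lem_chain}(a), $r$ is not light. By (\ref{eqn_sender}), $r$ must then receive from some $z$. Let $U$ attain $\rho(z,r)$. Write $\sigma=\sigma_U$, let $D,x,\omega,\pi$ refer to $U$, and put $S=D(z)+D(r)$. Lemma \ref{lem_monotone} applies to $p/\sigma$, and
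\[\sigma\ip{X}{\psi}=g(r)-g(z)\le2\eta.\]

We first show that $y:=\sigma\ip{X}{\omega}$ is $O(\eta)$. The sites covered by Lemma \ref{lem_monotone}(b) contribute at most $16\eta$. For any other site $w$, we have $D(w)>\Gamma x$ and $S>\Gamma x/3$. The ball of radius $S+D(w)$ around $r$ contains $z$ and $w$. Thus, by Lemma \ref{lem_chain}(b),
\[\sigma S\le p(z)-p(r)\lesssim\frac{L^4(S+D(w))}{X[r,w]},\]
and therefore
\[\sigma\omega(w)\lesssim\frac{L^4}{X[r,w]}\left(\frac{x}{D(w)}+\frac xS\right)\lesssim\frac{L^4}{\Gamma\,X[r,w]}.\]
Since $X(r)\ge2^{-N-1}$, (\ref{eqn_sum}) bounds the contribution of these sites by $O(L^6/\Gamma)=O(\eta)$.

Now draw a site $a$ from $\pi$ conditioned on $U^\circ$. Each site $a$ has probability at most $2U(a)/|U|$. Since $U\le Y$ and $\sigma|U|\ge2^N$,
\[\mathbb{E}\left[\frac{X(a)}{Y(a)}\right]\le\frac{2X(U^\circ)}{|U|}\le\frac{4y}{\sigma|U|}\le4y\cdot2^{-N}.\]
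By Markov's inequality, $a$ is light with probability $1-O(\eta)$. So Lemma \ref{lem_chain}(a) gives $\mathbb{E}[g(a)]\ge3/8-O(\eta)$.

To bound $\mathbb{E}[g(a)]$ from above, we claim that for every $w$,
\begin{equation}\label{eqn_compare}
\mathbb{E}[\nabla_ap(w)]-\nabla_rp(w)\lesssim(\ell/\gamma)\,\sigma\omega(w).
\end{equation}
If $D(w)>4x$, this follows from Lemma \ref{lem_monotone}(c), as $\varphi(a)\lesssim\ell x$. Otherwise $\omega(w)\ge1/4$. In this case we use $\nabla_rp(w)\ge-\sigma$, together with the following consequence of (\ref{eqn_rho}), $U\le Y$ and (\ref{eqn_sum}):
\[\mathbb{E}[\nabla_ap(w)]\lesssim\frac{\ell\,2^N}{|U|}\sum_{a\ne w}U(a)\,U[w,a]^{\gamma-1}\le\frac{\ell\,2^N|U|^{\gamma}}{\gamma|U|}\le\frac{\ell\sigma}{\gamma}.\]
This proves (\ref{eqn_compare}). Multiplying by $X(w)$ and summing, we get $\mathbb{E}[g(a)]\le g(r)+O(\ell y/\gamma)=O(1/\ell)$. For large $k$, this contradicts the lower bound.
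\end{proof}

\subsection{Bounding the Change in the Potential}

For a pair with $J(z,a)>0$, fix a measure $U$ attaining $\rho(z,a)$. Denote the corresponding $\sigma_U$, $\pi$ and $D(z)+D(a)$ by $\sigma_{za}$, $\pi_{za}$ and $S_{za}$. The point of the next lemma is that its bounds do not involve $Z$.

\begin{lemma}\label{lem_sums}
For every site $i$,
\[\sum_aX(a)\max\{-\nabla_ip(a),0\}\lesssim L^6,\qquad\sum_{z,a}J(z,a)\,\sigma_{za}\frac{S_{za}}{S_{za}+d(a,i)}\lesssim L^6.\]
\end{lemma}

\begin{proof}
For the first sum we may assume that $i$ is not a receiver, by Lemma \ref{lem_flow}(a). If $X(a)\ge Y(a)/Z^2$, the term of $a$ is $O(L^4X(a)/X[i,a])$, by Lemma \ref{lem_chain}(b). Otherwise it is $O(\ell\,Y(a)/(Z\,Y[i,a]))$, by (\ref{eqn_rho}). Now apply (\ref{eqn_sum}).

In the second sum, the coefficient of $J(z,a)$ is at most $\rho(z,a)/s=(p(z)-p(a))/s$, where $s=d(z,a)+d(a,i)$. Both $z$ and $a$ are within distance $s$ of $i$. By (\ref{eqn_receiver}), the terms with a given $a$ together obey the same two bounds as before.
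\end{proof}

\begin{lemma}\label{lem_stage}
\begin{enumerate}[(a)]
\item For all integers $2\le R\le k$ and $K\ge Z_R^8$, there is a $(Z_R^4,L^7)$-link from $Kh$ to $RKh$.
\item For every integer $K\ge Z_k^8$, there is an $L^7$-potential for $Kh$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we use the function $(2/\eta)\Psi(n,Y)$. For (a), take $Y=1/2+\alpha n'$, where $\alpha=1/(2RK)$. For (b), take $R=k$ and $Y\equiv1$. Both choices satisfy (\ref{eqn_Y}). We bound each change in $\Psi$ by modifying the minimizer, and multiply by $2/\eta$ at the end.

\medskip\noindent\textit{The metric changes.}
Consider a $\delta$-move of the site $i$. Keep the chain, the flow, and the measures $U$. By Lemmas \ref{lem_bounded}(b) and \ref{lem_flow}(b), the first and last terms of (\ref{eqn_Psi}) grow by $O(N\delta)$.

Fix a pair with $J(z,a)>0$, and drop the subscripts. The move changes $D(i)$ by at most $\delta$, every other $D(v)$ by at most $\pi(i)\delta$, and $x$ by at most $2\pi(i)\delta$. So $\rho(z,a)$ grows by $O(\ell\sigma\delta)$ if $i\in\{z,a\}$, and by $O(\ell\sigma\pi(i)\delta)$ otherwise. In the first case $d(a,i)\le S$. In both cases $\pi(i)d(a,i)\le D(a)\le S$, whence
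\begin{equation}\label{eqn_pi}
\pi(i)\le\frac{2S}{S+d(a,i)}.
\end{equation}
By Lemma \ref{lem_sums}, $\Psi$ grows by $O(\ell L^6\delta)$. Since $\ell L^6/\eta=o(L^7)$, this gives (L1) and (V1).

\medskip\noindent\textit{The load changes and $Y$ does not.}
Keep the chain and the flow, so that $b$ changes by $e_{ar}/K$. As $Y\ge1/2$, Lemma \ref{lem_bounded}(a) gives $\En(e_{ar};Y)\le Cd(a,r)/Y[r,a]$ for a constant $C$. By (\ref{eqn_expand}), we may take
\[\Delta_a=-\frac{\nabla_rp(a)}{K}+\frac{CZ^4}{K^2\,Y[r,a]}.\]
By Lemma \ref{lem_flow}(c), (\ref{eqn_Y}) and (\ref{eqn_sum}), we have $\sum_an(a)\Delta_a\le-g(r)+2/Z$. This is at most $-\eta/2$ if $n(r)=0$, by Lemma \ref{lem_feasible}. It is always at most $2\eta$, by Lemma \ref{lem_chain}(a). Also $|\Delta_a|\lesssim\ell Z/(KY(a))$. In (a), this is $O(\ell Z^2/n(a))$. In (b), it is at most $\eta/(2k)$, because $Z\ge k$. This gives (L2) and (V2), and completes the proof of (b).

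\medskip\noindent\textit{The measure $Y$ changes.}
It remains to check (L3). Let $n'(a)>0$, $a\ne r$, and $Y'=Y+\alpha e_{ar}$. Put $\varepsilon_a=\alpha/Y(a)$. Then $Y'\ge1/2$, $\varepsilon_a\le1/2$ and $n'(a)\varepsilon_a\le1$. We treat the three terms of (\ref{eqn_Psi}) in turn.

Add $\alpha_je_{ar}$ to $m_j$, where $\alpha_j=\max\{m_j(a)-2^{N-j}Y'(a),0\}$. Then $\alpha_N=\alpha$ and $\alpha_j\le2\alpha_{j+1}$, and the new mass at $a$ is $\min\{m_j(a),2^{N-j}Y'(a)\}$. So we obtain a chain ending in $Y'$. Also $\alpha_j\le\varepsilon_am_j(a)$, because $m_j\le2^{N-j}Y$. If $\alpha_j>0$, the new mass at $a$ is at least $1/2$. By Lemma \ref{lem_bounded}(c), the first term grows by $O(d(a,r)E_a)$, where
\[E_a=L\varepsilon_a\sum_{j\ge1:\ m_j(a)\ge1/2}\frac{m_j(a)}{m_j[r,a]}.\]
We have $E_a\le L^3\varepsilon_a$, and $\sum_an'(a)E_a\lesssim L^4$ by (\ref{eqn_sum}).

Keep the flow. For a pair with $J(z,w)>0$, we can restore $U\le Y'$ in two ways. Moving the mass $\varepsilon_aU(a)$ from $a$ to $r$ raises the cost of the pair by $O(\ell\sigma\varepsilon_a\pi(a)d(a,r))$. Deleting this mass multiplies each of $D$, $x$ and $\sigma$ by at most $1+O(\varepsilon_a\pi(a))$, which raises the cost by $O(\ell\sigma\varepsilon_a\pi(a)S)$. So the second term grows by $O(d(a,r)E'_a)$, where
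\[E'_a=\ell\varepsilon_a\sum_{z,w}J(z,w)\,\sigma_{zw}\,\pi_{zw}(a)\frac{S_{zw}}{S_{zw}+d(a,r)}.\]
By (\ref{eqn_pi}) and Lemma \ref{lem_sums}, $E'_a\lesssim\ell L^6\varepsilon_a$. For each pair, the triangle inequality gives
\[\sum_a\pi(a)\frac{S}{S+d(a,r)}\le\sum_a\pi(a)\frac{S+d(w,a)}{S+d(w,r)}\le\frac{2S}{S+d(w,r)}.\]
Hence $\sum_an'(a)E'_a\lesssim\ell L^6$, again by Lemma \ref{lem_sums}.

Finally, write $\lambda_a$ for $\alpha_0$, so that $0\le\lambda_a\le\varepsilon_aX(a)\le Z/K$. Let $\chi=1$ if $n$ changes to $n+e_{ar}$, and $\chi=0$ if $n$ stays fixed. Then $b$ changes by $(\chi/K-\lambda_a)e_{ar}$. By Lemma \ref{lem_flow}(b), the entries of the new $b$ are bounded in absolute value by those of both $Y/Z^2$ and $Y'/Z^2$. First change $b$ using (\ref{eqn_expand}), and then change $Y$ using Lemma \ref{lem_bounded}(c). The growth of the third term, divided by $d(a,r)$, is at most
\[\left(\lambda_a-\frac\chi K\right)\nabla_rp(a)+O\left(\frac{Z^6/K^2+\alpha L}{Y[r,a]}\right).\]
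The error here is $O(E_a)$, as the term $j=N$ of $E_a$ equals $\alpha L/Y[r,a]$.

Thus, for a suitable constant $C$, we may take
\[\Delta'_a=\lambda_a\nabla_rp(a)+C(E_a+E'_a),\qquad\Delta_a=\Delta'_a-\nabla_rp(a)/K.\]
By Lemma \ref{lem_flow}(b), $|\Delta_a|\lesssim\ell Z^3/n'(a)$. Since $0\le n'(a)\lambda_a\le X(a)$, Lemma \ref{lem_flow}(c) bounds the sum in (L3) by
\[\sum_aX(a)\max\{\nabla_rp(a),0\}-g(r)+O(\ell L^6)=\sum_aX(a)\max\{-\nabla_rp(a),0\}+O(\ell L^6).\]
By Lemma \ref{lem_sums}, this is $O(\ell L^6)$. Multiplying by $2/\eta$ gives (L3).
\end{proof}

\subsection{Proof of Theorem \ref{thm_ub}}

Lemma \ref{lem_stage} requires many servers per site. One more link connects it to the $k$ real servers. For this we use Huang's corrected energy, in a network strengthened by the spare servers. Let $\varepsilon=(k-h+1)/(k+1)$.

\begin{lemma}\label{lem_last}
For every integer $K\ge2$, there is a $(B,B)$-link from $k$ to $Kh$ with $B\lesssim K^2L^2/\varepsilon^3$.
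\end{lemma}

\begin{proof}
Put $\kappa=2K/\varepsilon$ and $m=1+n'/\kappa$. Then $n'\le\kappa m$, and $\theta:=(k+1)/|m|\ge1+\varepsilon/2$. For a measure $\nu$, write $\bar\nu=\nu-(|\nu|/|m|)m$. Define
\[F(n,n')=\En(\bar n;m)+\sum_an(a)\,\En(\bar{\mathbf{1}}_a;m).\]
We show that $(2/\varepsilon)F$ is the required link.

Suppose $n'(r)>n(r)$. Let $\nu=n+\mathbf{1}_r\le\kappa m$, and let $f$ be the voltage of $\bar\nu$. By (\ref{eqn_expand}), $F(\nu-\mathbf{1}_a,n')$ equals $-f(a)$ plus a quantity independent of $a$. So we may take $\Delta_a=-\nabla_rf(a)$. By Lemma \ref{lem_bounded}(a), $|\Delta_a|\lesssim\kappa/m(a)\le\kappa^2/n(a)$. By Lemma \ref{lem_hardy}, $\sum_an(a)\Delta_a\le(u^2-\theta^2)/2$, where $u=\nu(r)/m(r)\le\kappa$. If $n(r)=0$, then $u\le1$, and the sum is at most $-\varepsilon/2$. This gives (L2).

Next, give each of the $k$ units of $n$ an independent weight, equal to $0$ or $2$ with equal probability. Let $\xi$ be the resulting measure. The weights have mean and variance $1$, so $F(n,n')=\mathbb{E}[\En(\bar\xi;m)]$. Moreover, $-2\kappa m\le\bar\xi\le2\kappa m$. By Lemma \ref{lem_bounded}(b), a $\delta$-move changes $F$ by $O(\kappa^2\delta)$, which gives (L1).

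When a unit of $n'$ moves from $a$ to $r$, $m$ changes by $e_{ar}/\kappa$, and $\bar\xi$ changes by $\lambda e_{ar}$ with $|\lambda|\le2$. By Lemma \ref{lem_bounded}(c), we may take $\Delta_a=\Delta'_a=C\kappa L/m[r,a]$ for a constant $C$. This is at most $C\kappa^2L/n'(a)$, and $\sum_an'(a)\Delta_a\lesssim\kappa^2L^2$ by (\ref{eqn_sum}). This gives (L3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_ub}}]
Let $R=\lceil\exp(\sqrt L)\rceil$ and $K_j=\lceil Z_R^8\rceil R^j$. We have $\ln Z_R\lesssim L^{3/4}\ell^2$ and $\ln Z_k\lesssim L^{5/4}\ell^2$. Hence $K_t\ge Z_k^8$ for some $t\lesssim L^{3/4}\ell^2$.

By Lemma \ref{lem_stage}(b), there is a $B_t$-potential for $K_th$, with $B_t=L^7$. For $j=t-1,\ldots,0$, Lemmas \ref{lem_stage}(a) and \ref{lem_compose} give a $B_j$-potential for $K_jh$, with
\[B_j=Z_R^4+L^7+L^7B_{j+1}.\]
Thus both $B_0$ and $K_0$ are at most $\exp(O(L^{3/4}\ell^3))$. Lemmas \ref{lem_last} and \ref{lem_compose} now give a $B$-potential for $k$, with $B\le\varepsilon^{-3}\exp(O(L^{4/5}))$. The theorem follows from Lemma \ref{lem_reduction}.
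\end{proof}

\section{Proof of the Lower Bound}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_lb}}]
Start the algorithm's servers at $0,-1,\ldots,-(k-1)$, and the adversary's server at $0$. Request the points $1,2,3,\ldots$ in order. The adversary pays $1$ per request. When a request arrives, the distances $D_s$ from the algorithm's servers to it are distinct positive integers. So the expected cost of Harmonic on this request is $k/\sum_s(1/D_s)\ge k/H_k$.
\end{proof}

\section{Concluding Remarks}

We have shown that the competitive ratio of Harmonic on general metric spaces is $k^{1\pm o(1)}$ whenever $k-h\ge k^{1-o(1)}$. Thus its quadratic lower bound depends on the adversary having nearly as many servers as the algorithm. It would be interesting to replace the factor $k^{o(1)}$ by a polylogarithmic one. The factor arises mainly from the number of links and from the size of $Z_R$.

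The dependence on $k-h$ enters only through Lemma \ref{lem_last}. Reducing the factor $\varepsilon^{-3}$ there to $\varepsilon^{-1}$ would give a ratio of $k^{2+o(1)}$ for $h=k$, which is the conjectured exponent. We also do not know whether some other memoryless algorithm has a ratio polynomially smaller than $h$ on all metric spaces, when $k=2h$.

\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{lem_contract}}

Write $Q=Q_{r,\tau}$, $d_v=d(v,r)$ and $q_v=\tau/d_v$. Let $f$ be any function with $f(r)=0$. Define $\tilde f(v)=(1-q_v)f(v)$ for $v\ne r$, and $\tilde f(r)=0$. Then $\ip{Qb}{f}=\ip{b}{\tilde f}$. Put $c_f(v,w)=(f(v)-f(w))^2/d(v,w)$, and $c_f(v,v)=0$. It suffices to prove
\[\sum_{v,w}Qm(v)\,Qm(w)\,c_f(v,w)\ge\sum_{v,w}m(v)m(w)\,c_{\tilde f}(v,w).\]
The left side equals $\sum_{v,w}m(v)m(w)\mathbb{E}[c_f(v',w')]$. Here $v'$ is $r$ with probability $q_v$ and $v$ otherwise, $w'$ is obtained likewise and independently, and $r'=r$.

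We compare the two sides term by term. For $v=w$, the right term is zero. For $w=r\ne v$, the comparison is between $(1-q_v)f(v)^2/d_v$ and $(1-q_v)^2f(v)^2/d_v$. For distinct $v,w\ne r$,
\[\mathbb{E}[c_f(v',w')]=(1-q_v)(1-q_w)c_f(v,w)+q_w(1-q_v)\frac{f(v)^2}{d_v}+q_v(1-q_w)\frac{f(w)^2}{d_w}.\]
When we subtract $c_{\tilde f}(v,w)$, the terms in $f(v)f(w)$ cancel. The remaining coefficient of $f(v)^2$ is
\[(1-q_v)\left(\frac{q_v-q_w}{d(v,w)}+\frac{q_w}{d_v}\right)=\frac{(1-q_v)\tau}{d_vd_w}\left(\frac{d_w-d_v}{d(v,w)}+1\right)\ge0.\]
By symmetry, the coefficient of $f(w)^2$ is non-negative too.\qed

\section{Proof of Lemma \ref{lem_monotone}}

Add a constant to $f$ so that $f(z)=\varphi(z)$ and $f(r)=-\varphi(r)$. The hypothesis for the pairs $(w,r)$ and $(z,w)$ gives $|f(w)|\le\varphi(w)$. Write $f(w)=t_w\varphi(w)$, with $|t_w|\le1$, $t_z=1$ and $t_r=-1$. For $w\ne r$ and for $w\ne z$, respectively,
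\begin{align*}
\nabla_rf(w)-t_w&=\frac{\varphi(r)+t_w(\varphi(w)-d(r,w))}{d(r,w)},\\
t_w-\nabla_zf(w)&=\frac{\varphi(z)-t_w(\varphi(w)-d(z,w))}{d(z,w)}.
\end{align*}
In the excluded cases the left sides equal $1$. By (\ref{eqn_phi}), $|\varphi(w)-d(v,w)|\le\varphi(v)$ for every $v$. So both left sides are always non-negative. Their sum is $\psi(w)$, and this proves (a).

For (b), note that $\omega\le2$. If $w\in\{z,r\}$, then $\psi(w)\ge1$, and we are done. Otherwise, let $v=r$ if $t_w\le0$, and $v=z$ if $t_w>0$. Then
\[\psi(w)\ge\min\left\{\frac{\varphi(v)}{d(v,w)},\ \frac{\varphi(v)+d(v,w)-\varphi(w)}{d(v,w)}\right\}.\]
The first quantity is at least $D(v)/(D(v)+D(w))\ge\omega(w)/4$, since $D\ge x/2$. For the second, there are three cases.
\begin{enumerate}
\item If $D(w)\le D(v)$, it is at least $1$.
\item If $D(v)<D(w)\le\Gamma x$, the derivative of $\varphi$ in $D$ is at most $1-\omega(w)/4$ between $D(v)$ and $D(w)$. So the quantity is at least $\omega(w)/4$.
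\item Otherwise $D(w)>\Gamma x$, and by assumption $D(v)\le\Gamma x/3$. Then $\varphi(w)=D(w)$, $\varphi(v)\ge D(v)+x/4$ and $d(v,w)\le2D(w)$. So the quantity is at least $\omega(w)/8$.
\end{enumerate}

For (c), we have $d(a,w)\ge D(w)-D(a)\ge D(w)/2$, and $f(a)\ge-\varphi(a)$. Hence
\[\nabla_af(w)\le t_w+\frac{\varphi(a)+t_w(\varphi(w)-d(a,w))}{d(a,w)}\le t_w+\frac{2\varphi(a)}{d(a,w)}\le\nabla_rf(w)+\frac{4\varphi(a)}{D(w)}.\]
This completes the proof.\qed

\section{Proof of Lemma \ref{lem_bounded}}

(a) By (\ref{eqn_kirchhoff}) and our choice of $f$, we have $|\ip{m}{\nabla_vf}|\le1$ for all $v$. Let $U$ be the restriction of $m$ to the ball of radius $s$ around $i$, and define $\varphi$ with $\Gamma=4$. Then $\varphi\lesssim s$ on this ball. Let $\sigma$ be the maximum of $(f(v)-f(w))/(\varphi(v)+\varphi(w))$ over $v\ne w$, and let $(v,w)$ attain it. If $\sigma=0$, then $f$ is constant. Otherwise, Lemma \ref{lem_monotone}(a) and (b), applied to $f/\sigma$, give
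\[2\ge\ip{m}{\nabla_wf-\nabla_vf}\ge\frac{\sigma\,m(U^\circ)}{16}\ge\frac{\sigma\,m(i,s)}{32}.\]
Thus $|f(a)-f(r)|\le\sigma(\varphi(a)+\varphi(r))\lesssim s/m(i,s)$. In particular,
\begin{equation}\label{eqn_slope}
|\nabla_vf(w)|\lesssim1/m[v,w]\quad\text{whenever }m[v,w]>0.
\end{equation}

(b) Suppose the site $v$ moves. Interpolate linearly between the old and the new metric; every intermediate function is a metric. At each point of the interpolation, the derivative of $\En$ is at most
\[\frac\delta2\,m(v)\sum_{w\ne v}m(w)\left(\nabla_vf(w)\right)^2\]
in absolute value. This is $O(\delta)$, by (\ref{eqn_slope}) and by (\ref{eqn_sum}) with $F(u)=u^{-2}$.

(c) Interpolate linearly between $(b,m)$ and $(b',m')$. The energy is continuous on this segment. It is differentiable in the interior, where the support of the measure is constant. The mass $M=m(i,s)$ does not change. At an interior point, with measure $\mu$ and voltage $f$, the derivative is
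\[\lambda(f(r)-f(a))+\frac\alpha2\sum_w\mu(w)\left(c_f(a,w)-c_f(r,w)\right),\]
where $c_f$ is as in the proof of Lemma \ref{lem_contract}. By (a), the first term is $O(|\lambda|s/M)$.

For the second term, fix $w$ and put $t=\nabla_af(w)$. We claim that $c_f(a,w)-c_f(r,w)\lesssim|t|s/M$. If $d(a,w)\le2s$, then $c_f(a,w)=|t|\,|f(w)-f(a)|\lesssim|t|s/M$, by (a) with radius $3s$. If $d(a,w)>2s$, then $\mu[a,w]\ge M$, and $|t|\lesssim1/M$ by (\ref{eqn_slope}). Completing the square gives $c_f(r,w)\ge2t(f(w)-f(r))-t^2d(r,w)$. Therefore
\[c_f(a,w)-c_f(r,w)\le2t(f(r)-f(a))+t^2d(a,r)\lesssim|t|s/M.\]
This proves the claim. Finally, (\ref{eqn_slope}) and (\ref{eqn_sum}) give $\sum_w\mu(w)|\nabla_af(w)|\lesssim\ln(|m|/m'(a))$, since $\mu(a)\ge m'(a)$.\qed

\end{document}
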